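# Superrigid fiber squares of rank one lattices, and a finitely presented counterexample to Platonov's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that every finitely presented acylindrically hyperbolic group maps onto an infinite finitely presented group with no nontrivial finite quotients and with trivial Schur multiplier. As a result, the Bass–Lubotzky theorem on nonarithmetic superrigid groups holds for every lattice in $\mathrm{Sp}(n,1)$ $(n\ge2)$ or $F_{4(-20)}$, with no passage to finite index. By a separate, elementary construction we show that Platonov's conjecture also fails for finitely presented groups.

## 1. Platonov's conjecture and Grothendieck pairs

(1.1) *Terminology.* Representations are finite dimensional, and complex unless another field is named. Following [B-L], a finitely generated group is

- *representation rigid* if it has finitely many irreducible representations in each dimension, up to isomorphism;
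- *representation reductive* if all its representations are semi-simple;
- *representation superrigid* if the Zariski closures of its linear images have bounded dimension.

Superrigid groups are rigid ([BLMM]; [Lub, Prop. 1.1]).

A group is *of arithmetic type* if it is abstractly commensurable with a finite product of groups $\mathbf G_i(\mathcal O_{K_i,S_i})$. Here $\mathbf G_i$ is any linear algebraic group over a number field $K_i$, and $\mathcal O_{K_i,S_i}$ is a ring of $S_i$-integers. Platonov [P-R, p. 437] conjectured that every representation rigid linear group is of arithmetic type.

We write $\hat\Gamma$ for the profinite completion of $\Gamma$, and $H_i(\Gamma)$ for integral homology.

(1.2) *Earlier results.* (1) Bass and Lubotzky [B-L, Th. 1.4] disproved the conjecture. For a cocompact lattice $\Gamma$ in $F_{4(-20)}$ they found a finite index subgroup $\Gamma_1$ and an infinite index subgroup $\Lambda<\Gamma_1\times\Gamma_1$ with $\hat\Lambda=\hat\Gamma_1\times\hat\Gamma_1$. Their construction [B-L, Th. 7.7] applies to hyperbolic groups whose $H_1$ and $H_2$ are finite. The condition on $H_2$ is what excludes $\mathrm{Sp}(n,1)$.

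(2) Lubotzky [Lub] obtained superrigid counterexamples from cocompact lattices in $\mathrm{Sp}(n,1)$. His argument bypasses the isomorphism of profinite completions, and it extends representations only on subgroups of finite index.

(3) Bridson, Reid and Spitler [BRS, §8] and Bridson and Reid [B-R] developed the profinite construction much further, under the hypothesis that a suitable $H_2$ vanishes. It is left open in [B-R] whether every nonelementary hyperbolic group maps, even virtually, onto an infinite finitely presented group $Q$ with $\hat Q=\{1\}$ and $H_2(Q)=0$.

We remove the homological hypothesis, the cocompactness, and the passage to finite index.

(1.3) THEOREM. *Let $\Gamma$ be any lattice in $G=\mathrm{Sp}(n,1)$, $n\geq2$, or in $G=F_{4(-20)}$.*

(a) *There is a finitely generated subgroup $\Lambda$ of infinite index in $\Gamma\times\Gamma$, containing the diagonal, whose inclusion induces an isomorphism $\hat\Lambda\to\hat\Gamma\times\hat\Gamma$.*

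(b) *Every representation of $\Lambda$, over any field, has a unique extension to $\Gamma\times\Gamma$.*

(c) *$\Lambda$ is representation reductive and representation superrigid.*

(d) *No finite index subgroup of $\Lambda$ is isomorphic to a lattice in a finite product of linear algebraic groups over local fields, and $\Lambda$ is not of arithmetic type.*

The new ingredient is the next theorem, which answers the question in (1.2)(3). It applies to all nonelementary hyperbolic groups, to all lattices in simple Lie groups of real rank one with finite center, to mapping class groups of closed surfaces of genus at least two, and to $\mathrm{Out}(F_n)$ for $n\ge2$.

(1.4) THEOREM. *Let $\Gamma$ be a finitely presented acylindrically hyperbolic group.*

(a) *$\Gamma$ maps onto an infinite finitely presented group $\tilde Q$ that has no nontrivial finite quotients and satisfies $H_2(\tilde Q)=0$.*

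(b) *$\Gamma\times\Gamma$ has a finitely generated subgroup $\Lambda$ of infinite index, containing the diagonal, such that $\hat\Lambda\to\hat\Gamma\times\hat\Gamma$ is an isomorphism.*

None of the fiber squares above is known to be finitely presented. Our last theorem gives a counterexample that is.

(1.5) THEOREM. *Let $p$ be a prime. The group*
$$\Pi=\left\{\begin{pmatrix}a&x\\0&b\end{pmatrix}\ \middle|\ a\in \mathrm{SL}_3(\mathbb Z[1/p]),\ b\in\mathrm{SL}_3(\mathbb Z),\ x\in M_3(\mathbb Z[1/p])\right\}\le \mathrm{SL}_6(\mathbb Q)$$
*is finitely presented and representation superrigid, and it is not of arithmetic type.*

(1.6) *What is not proved.* Theorem 1.5 refutes the conjecture, as formulated in (1.1), for finitely presented groups. However, $\Pi$ is not representation reductive. It is also arithmetic in a wider, adelic sense: it consists of the rational points of an open subgroup of the finite adelic points of its Zariski closure. We have not found a counterexample that is both finitely presented and representation reductive, nor one whose Zariski closure is simple.

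(1.7) *The method.* The difficulty in (1.4) is to kill $H_2(\Gamma)$ in an infinite quotient, since imposing small cancellation relations on $\Gamma$ does not kill it. So we first enlarge the group.

A class in $H_2$ is carried by a surface. We make that surface the boundary of a hyperbolic 3-manifold, and Dehn filling then gives an overgroup in which the class is zero. Small cancellation in the overgroup produces a quotient onto which the original group still maps.

The use of a peripheral boundary is in the spirit of relative hyperbolization ([DJW], [Bel]). Making a subgroup surject by small cancellation is an idea of Ol'shanskii [Ol], which we use in Hull's form. The fiber square is due to Platonov and Tavgen [P-T], and the use of the universal central extension to Bass and Lubotzky.

## 2. Superrigidity in rank one

(2.1) Let $\Gamma<G$ be as in (1.3). Then $\Gamma$ is finitely presented and residually finite. By property (T), its finite index subgroups have finite abelianization. It is hyperbolic relative to its cusp subgroups, if there are any, and so it is acylindrically hyperbolic.

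We use the theorems of Corlette [Cor] and Gromov–Schoen [G-S] in the following forms (see [B-L, §2] and [Mor, Ch. 16]).

(1) There is a semi-simple $\mathbb Q$-group $\mathbf M$ with $\mathbf M(\mathbb R)=G\times(\text{compact})$ such that a finite index subgroup $\Gamma_1\le\Gamma$ lifts to an arithmetic subgroup of $\mathbf M$. Every representation of a finite index subgroup of $\Gamma_1$ agrees, on a further finite index subgroup, with an algebraic representation of $\mathbf M$.

(2) Every representation of a finite index subgroup of $\Gamma$ over a non-archimedean local field has relatively compact image.

Statement (2) is usually formulated for Zariski dense homomorphisms to simple groups, and the general case reduces to that one. Finite abelianization disposes of the central torus in the reductive quotient of the Zariski closure, so all composition factors are bounded. Over a non-archimedean field, a finitely generated block triangular group with bounded diagonal blocks is bounded.

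(2.2) *Products.* Let $\Gamma'$ have finite index in $\Gamma\times\Gamma$. It contains a product of finite index subgroups of $\Gamma_1$, and in any representation the images of the two factors commute. Hence (2.1)(1) holds for $\Gamma'$ with $\mathbf M\times\mathbf M$ in place of $\mathbf M$, and (2.1)(2) holds for $\Gamma'$. In particular $\Gamma'$ is representation reductive and representation superrigid.

## 3. Quotients of acylindrically hyperbolic groups; the theorems of Osin and Hull

(3.1) *Hyperbolically embedded subgroups.* We write $A\hookrightarrow_h G$ if $A$ is hyperbolically embedded in $G$, in the sense of [DGO]. We need the following facts.

(1) If a finitely generated group $G$ is hyperbolic relative to $A$, then $A\hookrightarrow_hG$. The relation $\hookrightarrow_h$ is transitive. If $A\hookrightarrow_hG$ and $g\notin A$, then $A\cap gAg^{-1}$ is finite. See [DGO, Props. 4.28, 4.35, 4.33].

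(2) An acylindrically hyperbolic group has a maximal finite normal subgroup, and the quotient by it is acylindrically hyperbolic. It also has an infinite virtually cyclic hyperbolically embedded subgroup. See [DGO, §6] and [Hu, §5].

(3) Let $E\hookrightarrow_hG$ be infinite and proper. Then $G$ acts acylindrically on a hyperbolic Cayley graph in such a way that, for each $a\notin E$, the group $\langle a,E\rangle$ contains a loxodromic element. See [Os2, Th. 5.4] and [DGO, Th. 6.11].

(4) For an acylindrical action on a hyperbolic space, a subgroup containing a loxodromic element is either virtually cyclic or acts nonelementarily [Os2, Th. 1.1].

(3.2) THEOREM (Osin [Os1, Th. 1.1]). *Let $G$ be hyperbolic relative to $S$. There is a finite set $\mathcal F\subset S\setminus\{1\}$ with the following property. If $K\lhd S$ and $K\cap\mathcal F=\emptyset$, then $S/K$ embeds in $G/\langle\!\langle K\rangle\!\rangle$, and the latter group is hyperbolic relative to $S/K$.*

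(3.3) THEOREM (Hull [Hu, Th. 1.5 and Cor. 1.6]). (a) *Let a finitely generated group $G$ act acylindrically on a hyperbolic Cayley graph. Let $A\le G$ act nonelementarily and normalize no nontrivial finite subgroup of $G$. Then $G$ has an acylindrically hyperbolic quotient onto which $A$ maps.*

(b) *Any two finitely generated acylindrically hyperbolic groups have a common acylindrically hyperbolic quotient.*

(3.4) LEMMA. *Let $G$ be finitely generated and let $A\hookrightarrow_hG$. Suppose that $A$ is acylindrically hyperbolic and has no nontrivial finite normal subgroup. Then $G$ has an acylindrically hyperbolic quotient onto which $A$ maps.*

*Proof.* Choose an infinite virtually cyclic $E\hookrightarrow_hA$. Then $E\hookrightarrow_hG$, and $E\ne A$. For the action in (3.1)(3), $A$ contains a loxodromic element, so $A$ acts nonelementarily by (3.1)(4).

Suppose that $A$ normalizes a finite subgroup $C\le G$. Each $c\in C$ centralizes a finite index subgroup of $A$, so $c\in A$ by (3.1)(1). Thus $C\lhd A$, and $C=\{1\}$. Now apply (3.3)(a). ∎

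(3.5) LEMMA. *Let $\Gamma$ be finitely presented and let $\Gamma\to A$ be an epimorphism. Let $B$ be a finitely presented group mapping onto $A$, and let $c_1,\dots,c_s\in H_2(\Gamma)$ vanish in $H_2(A)$. Then $\Gamma\to A$ factors through a finitely presented quotient $Q$ of $\Gamma$ such that $B$ maps onto $Q$ and each $c_j$ vanishes in $H_2(Q)$.*

*Proof.* Write $A$ as the direct limit of finitely presented quotients $\Gamma\to Q_1\to Q_2\to\cdots$. Lift to $\Gamma$ the images of the generators of $B$. For large $i$ these lifts satisfy the relators of $B$ in $Q_i$ and generate $Q_i$, since both conditions amount to finitely many equations that hold in $A$. Homology commutes with direct limits, so the $c_j$ also vanish in $H_2(Q_i)$ for large $i$. ∎

## 4. Grothendieck's theorem and the Platonov–Tavgen fiber square

(4.1) THEOREM (Grothendieck [Gr]; see [B-L, (4.2)]). *Let $\Lambda\to\Gamma$ be a homomorphism of finitely generated groups that induces an isomorphism of profinite completions. Over any field, restriction is an isomorphism from the category of representations of $\Gamma$ to that of $\Lambda$.*

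In this situation $\Lambda$ and $\Gamma$ have the same invariant subspaces in every representation of $\Gamma$. A closed subgroup of $\mathrm{GL}_n$ is the stabilizer of a line in some representation of $\mathrm{GL}_n$ (Chevalley). So the images of $\Lambda$ and $\Gamma$ also have the same Zariski closure.

(4.2) THEOREM (Platonov–Tavgen; see [B-L, (6.2), (6.3)]). *Let $\Gamma$ be finitely generated, and let $\pi:\Gamma\to H$ be an epimorphism onto a finitely presented group with $\hat H=\{1\}$ and $H_2(H)=0$. Then*
$$\Lambda=\{(x,y)\in\Gamma\times\Gamma\mid\pi(x)=\pi(y)\}$$
*is finitely generated, and $\hat\Lambda\to\hat\Gamma\times\hat\Gamma$ is an isomorphism.*

(4.3) *Universal central extensions.* Let $Q$ be finitely presented with $\hat Q=\{1\}$. Then $Q$ is perfect and has a universal central extension
$$1\longrightarrow H_2(Q)\longrightarrow\tilde Q\longrightarrow Q\longrightarrow1 .$$
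Its class in $H^2(Q,H_2(Q))=\mathrm{Hom}(H_2(Q),H_2(Q))$ is the identity. The group $\tilde Q$ is finitely presented and perfect, it has no nontrivial finite quotients, and $H_2(\tilde Q)=0$. See [B-L, (7.2), (7.4)].

## 5. Surface groups

Let $\Sigma_g$ be the closed oriented surface of genus $g\geq2$, and put $S_g=\pi_1(\Sigma_g)$. Let $F_r$ be the free group of rank $r$.

(5.1) *Maps to free groups.* We recall two classical facts.

(1) Any finite set of nontrivial elements of $S_g$ stays nontrivial under some homomorphism to a free group. Any finite set of nontrivial elements of $F_r$, $r\ge2$, stays nontrivial under some retraction $F_r\to F_2$. Both statements follow from Baumslag's lemma on large powers [Bau].

(2) If $h,h':S_g\to F_r$ are epimorphisms, then $h'=h\circ\psi$ for some automorphism $\psi$ of $S_g$ (Zieschang [Zi]; Grigorchuk–Kurchanov–Zieschang [GKZ]).

(5.2) LEMMA. *Let $f:S_g\to P$ be an epimorphism, and suppose that $P$ maps onto $F_2$. For every finite set $\mathcal F\subset S_g\setminus\{1\}$ there is $\psi\in\mathrm{Aut}(S_g)$ with $\ker(f\circ\psi)\cap\mathcal F=\emptyset$.*

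*Proof.* Add a nontrivial commutator to $\mathcal F$. By (5.1)(1), some homomorphism from $S_g$ to a free group kills no element of $\mathcal F$. Its image is free of finite rank $r\ge2$. Composing with a suitable retraction gives an epimorphism $h':S_g\to F_2$ that kills no element of $\mathcal F$.

Let $h$ be the composite of $f$ with an epimorphism $P\to F_2$. By (5.1)(2), $h'=h\circ\psi$ for some $\psi$. Then $\ker(f\circ\psi)\le\ker h'$. ∎

(5.3) *A 3-manifold bounded by $\Sigma_g$.* For each $g\ge2$ there is a compact orientable hyperbolic 3-manifold $W_g$ whose boundary is totally geodesic and homeomorphic to $\Sigma_g$ (see [FMP]). We need two of its properties.

(1) The group $\pi_1(W_g)$ is hyperbolic, and $S_g$ is a malnormal quasiconvex subgroup of it, because distinct lifts of the boundary are ultraparallel planes. Hence $\pi_1(W_g)$ is hyperbolic relative to $S_g$ [Bow, Th. 7.11].

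(2) The fundamental class $[\Sigma_g]\in H_2(S_g)$ maps to zero in $H_2(\pi_1(W_g))$, because $\Sigma_g$ bounds $W_g$.

## 6. Killing the Schur multiplier

(6.1) PROPOSITION. *Let $A$ be a finitely generated acylindrically hyperbolic group, and let $c\in H_2(A)$. Then $A$ has an acylindrically hyperbolic quotient $\bar A$ such that $c$ maps to zero in $H_2(\bar A)$.*

*Proof.* By (3.1)(2) we may assume that $A$ has no nontrivial finite normal subgroup. Put
$$P=A*F_2 ,$$
and write $c$ also for its image in $H_2(P)$.

(1) *There are $g\geq2$ and an epimorphism $f:S_g\to P$ with $f_*[\Sigma_g]=c$.*

By Hopf's formula, $c$ is carried by a closed oriented surface, given by a relation $\prod[x_i,y_i]=1$ in $A$. For each element $z$ of a finite generating set of $P$, add a handle whose two standard generators map to $z$ and to $1$. Each new handle maps through a circle, so the homology class is unchanged. The resulting homomorphism is onto.

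(2) *$P$ embeds in a finitely generated group $G$, hyperbolic relative to $P$, such that $c$ maps to zero in $H_2(G)$.*

Apply Theorem 3.2 to the pair $(\pi_1(W_g),S_g)$ of (5.3), and let $\mathcal F$ be the finite set it provides. By Lemma 5.2 there is $\psi\in\mathrm{Aut}(S_g)$ such that $K=\ker(f\circ\psi)$ misses $\mathcal F$. Put
$$G=\pi_1(W_g)/\langle\!\langle K\rangle\!\rangle .$$
Identify $S_g/K$ with $P$ by means of $f\circ\psi$. Theorem 3.2 says that $P$ embeds in $G$ and that $G$ is hyperbolic relative to $P$. The square
$$\begin{array}{ccc}
S_g&\longrightarrow&\pi_1(W_g)\\
{\scriptstyle f\circ\psi}\big\downarrow&&\big\downarrow\\
P&\longrightarrow&G
\end{array}$$
commutes. The left arrow sends $[\Sigma_g]$ to $\pm c$, and the top arrow sends it to zero by (5.3)(2). This proves (2).

(3) *Conclusion.* The group $P=A*F_2$ is hyperbolic relative to $A$. By (3.1)(1) we have $A\hookrightarrow_hP\hookrightarrow_hG$, and so $A\hookrightarrow_hG$. Lemma 3.4 gives an acylindrically hyperbolic quotient $\bar A$ of $G$ onto which $A$ maps. The epimorphism $A\to\bar A$ factors through $G$, so it kills $c$. ∎

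(6.2) *Proof of Theorem* 1.4. Let $B$ be the free product of two copies of Higman's infinite finitely presented group with no nontrivial finite quotients [Hi]. Then $B$ is finitely presented and acylindrically hyperbolic, and $\hat B=\{1\}$.

(1) By (3.3)(b), $\Gamma$ and $B$ have a common acylindrically hyperbolic quotient $A_0$. By Lemma 3.5, $\Gamma\to A_0$ factors through a finitely presented quotient $\Gamma_0$ of $\Gamma$ that is also a quotient of $B$. Thus $\hat\Gamma_0=\{1\}$, and $\Gamma_0$ is perfect.

(2) Since $\Gamma_0$ is finitely presented, $H_2(\Gamma_0)$ has finitely many generators $c_1,\dots,c_s$. Applying Proposition 6.1 $s$ times, we obtain epimorphisms of acylindrically hyperbolic groups
$$A_0\longrightarrow A_1\longrightarrow\cdots\longrightarrow A_s$$
such that $c_i$ vanishes in $H_2(A_i)$. So $H_2(\Gamma_0)\to H_2(A_s)$ is zero.

(3) By Lemma 3.5, $\Gamma_0\to A_s$ factors through a finitely presented quotient $Q$ of $\Gamma_0$ such that $H_2(\Gamma_0)\to H_2(Q)$ is zero. The group $Q$ is infinite because it maps onto $A_s$. Also $\hat Q=\{1\}$, because $Q$ is a quotient of $\Gamma_0$.

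(4) Let $\tilde Q$ be the universal central extension of $Q$, with kernel $C=H_2(Q)$. Since $\Gamma_0$ is perfect,
$$H^2(\Gamma_0,C)=\mathrm{Hom}(H_2(\Gamma_0),C).$$
The pullback of the extension to $\Gamma_0$ corresponds to the map $H_2(\Gamma_0)\to H_2(Q)$, which is zero. So $\Gamma_0\to Q$ lifts to a homomorphism $\Gamma_0\to\tilde Q$. Its image $I$ satisfies $IC=\tilde Q$ with $C$ central, so $I\supseteq[\tilde Q,\tilde Q]=\tilde Q$.

Hence $\Gamma$ maps onto $\tilde Q$, and (1.4)(a) follows from (4.3). For (1.4)(b), apply Theorem 4.2 to $\Gamma\to\tilde Q$. The fiber square has infinite index because $\tilde Q$ is infinite. ∎

## 7. A finitely presented counterexample

We prove Theorem 1.5. Put $R=\mathbb Z[1/p]$, $L_1=\mathrm{SL}_3(R)$, $L_2=\mathrm{SL}_3(\mathbb Z)$ and $M=M_3(R)$, so that
$$\Pi=M\rtimes(L_1\times L_2).$$
Both $L_i$ are finitely presented [B-S]. Every representation of a finite index subgroup of $L_i$ agrees, on a further finite index subgroup, with an algebraic representation of $\mathrm{SL}_3$ ([BMS, §16]; [Mar, Ch. VII, VIII]). We write $E_{ab}$ for the matrix units.

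(7.1) *$\Pi$ is finitely presented.* It suffices to treat the normal subgroup $M\rtimes L_1$, whose quotient is $L_2$. This group is $S$-arithmetic, so one could apply Abels' criterion [Ab], as Cornulier [dC] does for similar groups. We give a direct proof.

As an $L_1$-module, $M$ is the sum of three copies of $R^3$, its columns. Call $(v,w)$ a *basic pair* if it extends to a basis of $R^3$. The group $L_1$ is transitive on unimodular vectors and on basic pairs. The stabilizer $R^2\rtimes\mathrm{SL}_2(R)$ of $e_1$ is finitely generated.

Adjoin generators $z_1,z_2,z_3$ to $L_1$, and require them to commute with a finite generating set of that stabilizer. Then $z_k(v)=gz_kg^{-1}$ is well defined for every unimodular $v=ge_1$. Impose also
$$[z_k(e_1),z_l(e_2)]=1,\qquad z_k(e_1+e_2)=z_k(e_1)z_k(e_2)\qquad(1\le k,l\le3).$$
By conjugation, these relations hold with any basic pair in place of $(e_1,e_2)$. The resulting finitely presented group is $Z\rtimes L_1$, where $Z$ is generated by the $z_k(v)$. It maps to $M\rtimes L_1$ by sending $z_k(v)$ to the matrix with $v$ in column $k$ and zeros elsewhere. We show that $Z\to M$ is an isomorphism.

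(1) *$Z$ is abelian.* Given unimodular $v,w$, choose a basis $b_1,b_2,b_3$ with $v,w\in Rb_1+Rb_2$. The pairs $(b_3,v-b_3)$, $(b_3,w)$ and $(v-b_3,w)$ are basic. Hence $z_k(v)=z_k(b_3)z_k(v-b_3)$ commutes with $z_l(w)$.

(2) *For each $k$, the subgroup $Z_k$ generated by the $z_k(v)$ maps isomorphically onto column $k$.* Write $[v]=z_k(v)$, and use additive notation. For $i\ne j$ put
$$\varphi_{ij}(r)=[e_j+re_i]-[e_j].$$
If $\{i,j,l\}=\{1,2,3\}$, then $(e_j+re_i,\ e_l+se_i)$ is basic, and so
$$\varphi_{ij}(r)+\varphi_{il}(s)=[e_j+e_l+(r+s)e_i]-[e_j]-[e_l].$$
The right side depends only on $r+s$. It follows that $\varphi_i=\varphi_{ij}$ is independent of $j$ and additive. Also $\varphi_i(1)=[e_i]$. The homomorphism $\Phi:R^3\to Z_k$ given by $\Phi(r_1,r_2,r_3)=\sum\varphi_i(r_i)$ is a right inverse of $Z_k\to R^3$. It remains to see that $\Phi$ is onto.

Let $g=1+tE_{ab}$ with $a\neq b$. If $i\ne b$, choose $j\notin\{i,b\}$. Then $g$ fixes $e_i$ and $e_j$, so it fixes $\varphi_i(r)$. If $i=b$, choose $j\notin\{a,b\}$. Since $(e_j+(r-1)e_b,\ e_b+rte_a)$ is basic,
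$$g\varphi_b(r)=[e_j+re_b+rte_a]-[e_j]=\varphi_b(r)+\varphi_a(rt).$$
Elementary matrices generate $L_1$, so the image of $\Phi$ is $L_1$-invariant. It contains $[e_1]$, so it is all of $Z_k$.

Together (1) and (2) show that $Z\cong M$.

(7.2) *$\Pi$ is representation superrigid.* Let $\rho$ be a representation of $\Pi$. The Zariski closure of each $\rho(L_i)$ has dimension at most $8$.

The finitely many characters of $M$ that occur in $\rho$ are permuted by $L_1$. So there is $k\ge1$ such that every $1+kE_{ab}$ $(a\ne b)$ fixes each of them. These characters are therefore trivial on $\sum_{a\neq b}kE_{ab}M=kM$, which has finite index in $M$. Thus $\rho(kM)$ is unipotent. The map $\log\circ\rho$ is additive on $kM$, and $kM\otimes\mathbb Q$ has dimension $9$. So the Zariski closure of $\rho(M)$ has dimension at most $9$, and that of $\rho(\Pi)$ has dimension at most $25$.

(7.3) *No finite index subgroup of $\Pi$ is a direct product of two infinite groups.* The Zariski closure of $\Pi$ in $\mathrm{SL}_6(\mathbb C)$ has Lie algebra
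$$\mathfrak p=\mathfrak m\rtimes(\mathfrak{sl}_3\times\mathfrak{sl}_3),\qquad\mathfrak m=M_3(\mathbb C).$$
The ideal $\mathfrak m$ is an irreducible $\mathfrak p$-module and is its own centralizer. Hence every nonzero ideal contains $\mathfrak m$.

The Zariski closures of two infinite direct factors would give nonzero commuting ideals $\mathfrak a,\mathfrak a'$ with $\mathfrak a+\mathfrak a'=\mathfrak p$. Each contains $\mathfrak m$, so each centralizes $\mathfrak m$ and therefore lies in $\mathfrak m$. This is a contradiction.

(7.4) *$\Pi$ is not of arithmetic type.* Suppose that it is. By (7.3), only one factor of the product in (1.1) is infinite. So a finite index subgroup $\Pi'\le\Pi$ has an embedding $j$ onto a finite index subgroup of
$$\mathbf G(\mathcal O_S)=\mathbf G(K)\cap\mathrm{GL}_n(\mathcal O_S)$$
for a single number field $K\subset\mathbb C$, a single set $S$, and a $K$-group $\mathbf G\le\mathrm{GL}_n$.

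Let $u_i(r)=1+rE_{12}\in L_i$. By superrigidity of $L_1$ and $L_2$, there are $k\geq1$ and nonzero nilpotent matrices $X,Y$ over $K$ such that
$$j(u_1(r))=\exp(rX)\quad(r\in kR),\qquad j(u_2(r))=\exp(rY)\quad(r\in k\mathbb Z).$$
Taking logarithms in the first formula shows that $n!\,kp^{-i}X$ has entries in $\mathcal O_S$ for all $i$. Hence $S$ contains every place above $p$, and $R\subset\mathcal O_S$.

The one-parameter group $\exp(tY)$ lies in $\mathbf G$, since $\mathbf G$ is Zariski closed. Clearing denominators, we find a multiple $k'$ of $k$ such that $\exp(tY)\in\mathbf G(\mathcal O_S)$ for all $t\in k'R$. Since $j(\Pi')$ has finite index, there is a multiple $k''$ of $k'$ such that $\exp(tY)\in j(\Pi')$ for all $t\in k''R$. It follows that $u_2(k'')$ is a $p^i$-th power in $\Pi$ for every $i$.

Project to $L_2$ and reduce modulo a power of $p$ that does not divide $k''$. In a finite group, an element that is a $p^i$-th power for every $i$ has order prime to $p$. But the image of $u_2(k'')$ has order a nontrivial power of $p$. This contradiction completes the proof of Theorem 1.5. ∎

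## 8. Proof of Theorem 1.3

Let $\Gamma$ be a lattice in $G=\mathrm{Sp}(n,1)$ or $F_{4(-20)}$.

(1) By (2.1) and Theorem 1.4 there is an epimorphism $\Gamma\to\tilde Q$ whose fiber square $\Lambda$ satisfies (1.3)(a). Let $N$ be its kernel. Then $\Lambda\supset N\times N$. The group $N$ is infinite, for otherwise $\tilde Q$ would be residually finite.

(2) Statement (1.3)(b) follows from Theorem 4.1. Statement (1.3)(c) follows from (2.2) and the remarks after (4.1).

It remains to prove (1.3)(d).

(3) Suppose that $\iota$ embeds a finite index subgroup $\Lambda'\le\Lambda$ as a lattice in $H=\prod\mathbf H_j(k_j)$, where the $k_j$ are local fields. The closure of $\Lambda'$ in $\hat\Lambda=\hat\Gamma\times\hat\Gamma$ is open. It meets $\Gamma\times\Gamma$ in a finite index subgroup $\Gamma'$ with $\hat\Lambda'=\hat\Gamma'$, and $\Lambda'$ has infinite index in $\Gamma'$. By Theorem 4.1 and the remarks after it, $\iota$ extends to a homomorphism $\iota:\Gamma'\to H$.

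(4) *This extension is proper, that is, preimages of compact sets are finite.*

By (2.2), its non-archimedean components have relatively compact image. So its archimedean component $\iota_\infty$ is proper on $\Lambda'$. Regard $\iota_\infty$ as a complex representation. By (2.2) it agrees, on a finite index subgroup, with a continuous representation $\sigma$ of
$$\mathbf M(\mathbb R)\times\mathbf M(\mathbb R)=G\times G\times(\text{compact}).$$

If $\sigma$ were trivial on the first factor $G$, then $\iota_\infty$ would send the infinite group $\Lambda'\cap(N\times\{1\})$ into a compact set, which is impossible. The same holds for the second factor. So $\sigma$ has finite kernel on $G\times G$. Linear representations of connected semi-simple Lie groups have closed image, so $\sigma$ is proper. The arithmetic lift of $\Gamma_1\times\Gamma_1$ is discrete, and (4) follows.

(5) By (4), $\iota(\Gamma')$ is a discrete subgroup of $H$ that contains the lattice $\iota(\Lambda')$ with infinite index. This is impossible, which proves the first assertion of (1.3)(d).

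(6) Finally, suppose that $\Lambda$ is commensurable with $\prod\mathbf G_i(\mathcal O_{K_i,S_i})$. Replace each $\mathbf G_i$ by the identity component of the Zariski closure of its $S_i$-integral points. Since $\hat\Lambda=\hat\Gamma\times\hat\Gamma$, finite index subgroups of $\Lambda$ have finite abelianization. Hence no $\mathbf G_i$ has a nontrivial character. By Borel's theorem [Bor], $\mathbf G_i(\mathcal O_{K_i,S_i})$ is then a lattice in $\prod_{v\in S_i}\mathbf G_i(K_{i,v})$. This contradicts (5). ∎
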